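\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\ul}{\underline u}
\newcommand{\uh}{\overline u}
\newcommand{\bl}{\underline\beta}
\newcommand{\kl}{\underline k}
\newcommand{\M}{\overline M}
\newcommand{\proofin}[1]{\noindent Proof in Appendix~\ref{#1}.\medskip}

\title{\textbf{Sharp Conditions for an Asymmetric\\ Money--Output Relation in Production Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the production network with dated inputs of \citet{veetil}, a monetary contraction lowers GDP by more than an equal expansion raises it. This is known for small shocks, up to the shortest lead time, and when the incidence of the shock is nearly proportional to firm size. We show that the last restriction cannot simply be deleted. We then find the optimal condition for asymmetry in terms of the first-order response and the range of firms' exposures. It is explicit, covers every horizon and every feasible shock size, and involves neither the elasticities of substitution nor the spectrum of the network. When retailers are small, sell little to other firms, and are stochastically smaller than the buyers they compete with, the short-run asymmetry holds for every incidence exponent and every feasible shock, provided that the labor share is at most one half. The value one half is sharp. The proofs rest on an exact logarithmic decomposition of GDP.
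\end{abstract}

\section{Introduction}\label{sec:intro}

Does taking money out of an economy do more to output than putting the same amount in? The evidence has long suggested that it does. \citet{veetil} offers an explanation in which every goods price is flexible. New money lands more heavily on small firms, small firms are close to final demand, and inputs take time to arrive. An expansion therefore moves inputs toward the household, and a contraction moves them away. His main result, Theorem~3, shows that the second movement is the larger. It is a statement about two derivatives at zero. The shock must lie below an unspecified radius that depends on the economy, and GDP is followed only up to the shortest lead time. The incidence must also be close to proportional, by a standard set by a Hessian bound that is not computed. His simulations show the asymmetry for large shocks, very uneven incidence and long horizons. We ask how far it can be proved.

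A single market shows what is at stake. A caf\'e buys milk alongside other buyers. When the money stock changes by the fraction $\pi$, the caf\'e's spending is multiplied by $1+\pi u$ and total spending on milk by $1+\pi v$. The milk has already been produced, so the caf\'e's purchase is multiplied by the ratio of the two. Its log responses to $\pi$ and to $-\pi$ add up to
\[
\log\frac{1-\pi^2u^2}{1-\pi^2v^2}.
\]
An expansion helps the caf\'e when $u>v$. A contraction hurts it by more when $|u|>|v|$. These comparisons can disagree for two reasons. Across many markets, a ranking of means need not be a ranking of mean squares. And $v$ can be negative, since a large firm may receive less new money than it needs for its higher wage bill.

We show that the whole network, with all its lead times, obeys an inequality of the same form. Over any window of dates, log GDP is at most a weighted sum of terms $\log(1+\pi u)$, with weights that add to zero and are read off the stationary equilibrium. The bound holds at every feasible shock and is exact to first order. Three results follow from it.

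The first is the optimal margin. A formula gives the smallest first-order response that guarantees asymmetry at a given shock size and a given range of the numbers $u$ (Theorem~\ref{thm:margin}). Below this margin the asymmetry can be reversed. In particular, Veetil's theorem is false without its restriction on incidence, for every admissible incidence exponent and every degree of complementarity (Corollary~\ref{cor:false}).

The second says when no margin is needed. If the sorting of firms holds in the sense of stochastic dominance, and not only on average, the first reason for disagreement disappears. We obtain the best lower bound on the ratio of the two responses (Theorem~\ref{thm:sorting}). If retailers are also no larger than the average firm, a labor share of at most one half removes the second reason. The asymmetry then holds for every incidence exponent and every shock for which the model is defined. For each labor share above one half this statement fails (Theorem~\ref{thm:size}).

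The third concerns the remaining conclusions of Veetil's theorem: the expansion raises GDP, and the gap between the responses exceeds the two deadweight losses. We prove them for every window and all shocks up to half the money stock under one explicit inequality (Theorem~\ref{thm:full}). Under his own hypotheses, unchanged, we show that the radius does not depend on the particular network (Proposition~\ref{prop:radius}).

\subsection{Related literature}

The closest work is \citet{veetil}. We take from it the model, the deadweight loss, the normalized shock $\pi/(1+\pi)$, and the weighting of purchases by their delivery time to the household, which his Lemma~B.12 applies to the first-order response. He also finds the ratio $(1+\pi)/(1-\pi)$ to leading order near proportional incidence. The underlying dynamics go back to \citet{gualdi} and \citet{mandel}. \citet{cover} documents the asymmetry, and \citet{ball} derive it from costly price adjustment.

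It is well known that complementary inputs magnify bad productivity shocks and attenuate good ones. See \citet{baqaee}, \citet{dewbecker} and \citet{nakano}. Our comparison of CES with Cobb--Douglas production is the same idea. It does not settle the monetary question, because a monetary shock only moves inputs between firms and is not symmetric in logarithms. The margin is derived with the chord bound associated with Edmundson and \citet{madansky}. Its small-shock limit is the bound of \citet{shisha} on the difference between the quadratic and the arithmetic mean.

\subsection{Organization of the paper}

Section~\ref{sec:model} recalls the model and the local theorem. Section~\ref{sec:envelope} derives the bound on GDP, and Section~\ref{sec:asym} applies it. Section~\ref{sec:conclusion} concludes. The proofs are in Appendix~\ref{app}.

\section{The Model}\label{sec:model}

We describe the economy of \citet{veetil} by its stationary shares and set the stationary wage to one. Along the transition, each quantity is written as a ratio to its stationary value.

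\subsection{Economic environment}

The firms form a set $N$ of size $n$, and $h$ denotes the household. Firm $i$ has labor share $\beta_i\in[\bl,\overline\beta]\subset(0,1)$. It pays the share $a_{ji}$ of its input spending to firm $j$, so $\mathbf A=(a_{ji})$ is column-stochastic. That input arrives after $k_{ji}$ periods, and the shortest lead time is $\kl\ge1$. The household spends the share $\gamma_j$ of its wage on good $j$. Firms with $\gamma_j>0$ are \emph{retailers}. Stationary sales $m_j>0$, which are also balances and measure firm size, solve $m_j=\gamma_j+\sum_i(1-\beta_i)a_{ji}m_i$. Hence $\sum_i\beta_im_i=1$, and the money stock $\M:=\sum_im_i$ is at most $1/\bl$. The buyers $l\in N\cup\{h\}$ of good $j$ have the market shares
\[
\Omega_{ji}:=(1-\beta_i)a_{ji}m_i/m_j,\qquad \Omega_{jh}:=\gamma_j/m_j,\qquad \textstyle\sum_l\Omega_{jl}=1.
\]
A retailer is \emph{pure} if $\Omega_{jh}=1$.

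Labor is fixed at each firm. Let $x_{ji,t}$ be the order that $i$ places with $j$ at date $t$, and let $s_i^{(k)}:=\sum_{j:k_{ji}=k}a_{ji}$. Output is
\begin{equation}\label{eq:tech}
q_{i,t}=X_{i,t}^{1-\beta_i},\qquad
X_{i,t}=\Biggl[\sum_{k:\,s_i^{(k)}>0}s_i^{(k)}\Bigl(\sum_{j:\,k_{ji}=k}\frac{a_{ji}}{s_i^{(k)}}\,x_{ji,t-k}^{\rho}\Bigr)^{\rho_c/\rho}\Biggr]^{1/\rho_c},
\end{equation}
with curvatures $\rho_c\le\rho<0$.

\subsection{Monetary shock and adjustment}

At date $0$ firm $i$ receives $\pi\M\zeta_i$, where $\boldsymbol\zeta$ is a probability vector, and the wage becomes $1+\pi$. Veetil uses the \emph{power rule} $\zeta_i\propto m_i^\theta$ with $\theta\in(0,1)$. We allow any $\boldsymbol\zeta$ unless the power rule is named. In every period a firm pays its wages, spends the rest of its balance at the shares $a_{ji}$, and carries its revenue forward. Balances at date $t$ are therefore $(1+\pi)\mathbf m+\pi\mathbf A^t\boldsymbol\eta$, where $\boldsymbol\eta:=\M\boldsymbol\zeta-\mathbf m$. Set
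\[
\sigma_{i,t}:=\frac{(\mathbf A^t\boldsymbol\eta)_i}{(1-\beta_i)m_i},\qquad \sigma_{h,t}:=0,\qquad u_{l,t}:=1+\sigma_{l,t}.
\]
The nominal spending of buyer $l$ on goods at date $t$ is exactly $1+\pi u_{l,t}$ times its stationary value. We call $u_{l,t}$ the buyer's \emph{exposure}. With $\tilde\pi:=\pi/(1+\pi)$, spending and demand in wage units, and the market-clearing purchases, are
\begin{equation}\label{eq:dyn}
e_{l,t}=\frac{1+\pi u_{l,t}}{1+\pi}=1+\tilde\pi\sigma_{l,t},\qquad
d_{j,t}=\sum_l\Omega_{jl}e_{l,t},\qquad
x_{jl,t}=\frac{q_{j,t}\,e_{l,t}}{d_{j,t}}.
\end{equation}
Orders placed before date $0$ equal one. Consumption is $c_{j,t}:=x_{jh,t}$. The response of GDP is $f_t(\pi):=\sum_j\gamma_j\log c_{j,t}$, and Veetil's deadweight loss is
\begin{equation}\label{eq:dwl}
\Lambda_t:=\sum_im_i\Bigl[(1-\beta_i)\sum_ja_{ji}(x_{ji,t-k_{ji}}-1)-(q_{i,t}-1)\Bigr]+\sum_j\gamma_j\,(c_{j,t}-1-\log c_{j,t}).
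\end{equation}
It is nonnegative because \eqref{eq:tech} and the logarithm are concave.

A \emph{window} is a probability vector $\omega=(\omega_0,\dots,\omega_T)$ with $\omega_T>0$, extended by zero. Write $f_\omega:=\sum_t\omega_tf_t$, $\Lambda_\omega:=\sum_t\omega_t\Lambda_t$ and $\dot f_\omega:=f_\omega'(0)$. A window may be a single date, a quarter, or a discounted sum. The \emph{first reporting interval} is the uniform window on $0,\dots,\kl$, for which we write $f_+$ and $\Lambda_+$. A size $\pi\in(0,1)$ is \emph{feasible} if $\pi|u_{i,t}|<1$ for all $i$ and all $t\le T$. These are all the sizes for which every firm has positive input spending throughout the window under both $\pi$ and $-\pi$.

\subsection{The local theorem}\label{sec:local}

Theorem~3 of \citet{veetil} has the following \emph{standing hypotheses}.
\begin{itemize}
\item The power rule holds with $\theta\ge\frac12$. The constant $C_\zeta$ is defined by $\|\boldsymbol\eta\|_m=C_\zeta(1-\theta)$, where $\|\mathbf v\|_m:=\max_i|v_i|/m_i$.
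\item On zero-sum vectors, $\mathbf A$ has spectral radius $\lambda_2<1$ and $\|\mathbf A^t\mathbf v\|_m\le C_\lambda\lambda_2^t\|\mathbf v\|_m$.
\item Every retailer has $\Omega_{jh}\ge\epsilon_h$, for a constant $\epsilon_h<1$.
\item On each lead time that carries at least a given share of retail spending, and $\kl$ is one of these, the impact exposure of retailers exceeds on average that of their input markets by at least $c_\xi(1-\theta)>0$.
\item A number $c_Y$ built from the constants is positive. This is so when $\epsilon_h$ is close enough to one.
\end{itemize}
They imply $\dot f_+\ge c_Y(1-\theta)$ (his Lemma~B.17). The theorem adds the \emph{slack condition} $1-\theta\le c_Y/(K_+C_\zeta^2)$, where $K_+$ is a Hessian bound that depends on the economy. It concludes that, for $\omega$ the first reporting interval and $0<\pi\le\pi_*$,
\begin{equation}\label{eq:V1}
f_\omega(\pi)>0>f_\omega(-\pi),\qquad |f_\omega(-\pi)|>f_\omega(\pi).
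\end{equation}
The radius $\pi_*>0$ also depends on the economy. Under a second slack condition, with a Hessian bound $K_P$ in place of $K_+$,
\begin{equation}\label{eq:V2}
|f_\omega(-\pi)|-f_\omega(\pi)>\Lambda_\omega(\pi)+\Lambda_\omega(-\pi).
\end{equation}
The two slack conditions ensure that the second derivatives in $\tilde\pi$ at zero of $f_+$ and of $f_++\Lambda_+$, respectively, are at most $c_Y(1-\theta)$ in absolute value.

\section{A Logarithmic Envelope for GDP}\label{sec:envelope}

From here on, none of the standing hypotheses is assumed unless we say so.

\subsection{An exact decomposition}

A unit of a good matters for a window to the extent that what is made from it reaches the household within that window. Define these delivery weights backward in time, with $F_{j,t}:=0$ for $t>T$:
\begin{equation}\label{eq:F}
F_{jh,t}:=\omega_t,\qquad F_{ji,t}:=F_{i,t+k_{ji}},\qquad F_{j,t}:=\sum_l\Omega_{jl}F_{jl,t}.
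\end{equation}
A buyer who spends more takes goods from the other buyers in the same markets. Its net weight in GDP is
\begin{equation}\label{eq:g}
g_{l,t}:=\sum_jm_j\Omega_{jl}\,(F_{jl,t}-F_{j,t}),\qquad\text{so that}\quad \sum_lg_{l,t}=0.
\end{equation}
Two gaps measure the dispersion of spending in a market and the mismatch of inputs in a bundle:
\[
J^{\mathrm m}_{j,t}:=\log d_{j,t}-\sum_l\Omega_{jl}\log e_{l,t},\qquad
J^{\mathrm b}_{i,t}:=(1-\beta_i)\sum_ja_{ji}\log x_{ji,t-k_{ji}}-\log q_{i,t}.
\]

\begin{proposition}[Exact decomposition of GDP]\label{prop:identity}
For every window and every shock $\pi$ with $|\pi|$ feasible,
\begin{equation}\label{eq:identity}
f_\omega(\pi)=\sum_{l,t}g_{l,t}\log(1+\pi u_{l,t})-\mathcal L_\omega(\pi),\qquad
\mathcal L_\omega:=\sum_{j,t}m_jF_{j,t}\bigl(J^{\mathrm m}_{j,t}+J^{\mathrm b}_{j,t}\bigr).
\end{equation}
Both gaps are nonnegative, and $\sum_{l,t}\max\{g_{l,t},0\}\le\sum_{j,t}m_jF_{j,t}\le1/\bl$.
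\end{proposition}
\proofin{app:identity}

At given stationary shares, the curvatures enter \eqref{eq:identity} only through the loss $\mathcal L_\omega$, which lowers GDP under either sign of the shock. Dropping it leaves a bound of the following kind.

\begin{definition}[Envelope]\label{def:env}
An envelope of $f_\omega$ is a finite family of weights $g_\alpha$ and exposures $u_\alpha$, the latter taken from among the $u_{l,t}$ with $t\le T$, such that $\sum_\alpha g_\alpha=0$ and $f_\omega(\pm\pi)\le\sum_\alpha g_\alpha\log(1\pm\pi u_\alpha)$ for every feasible $\pi$. The family $(g_{l,t},u_{l,t})$ is the dated envelope.
\end{definition}

An envelope touches $f_\omega$ at zero, so $\dot f_\omega=\sum_\alpha g_\alpha u_\alpha$. Suppose that $\dot f_\omega\neq0$. Then the mass $\Gamma:=\sum_\alpha\max\{g_\alpha,0\}$ is positive. Let $U$ be an exposure drawn with probabilities $\max\{g_\alpha,0\}/\Gamma$, and $V$ one drawn with probabilities $\max\{-g_\alpha,0\}/\Gamma$. Thus $U$ describes the buyers whose spending raises GDP in the window, and $V$ describes their rivals. The envelope reads
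\begin{equation}\label{eq:UV}
f_\omega(\pm\pi)\le\Gamma\bigl[\E\log(1\pm\pi U)-\E\log(1\pm\pi V)\bigr].
\end{equation}
Its \emph{margin} is $\xi:=\E U-\E V=\dot f_\omega/\Gamma$.

\subsection{An envelope in the exposures at impact}\label{sec:impact}

Firm size determines the exposures at date $0$, so it is useful to have an envelope that involves only these. Let $\boldsymbol\Omega:=(\Omega_{ji})_{j,i\in N}$ and $\mathbf W^{(t)}:=\boldsymbol\Omega\,[\operatorname{diag}(1-\beta_i)^{-1}\boldsymbol\Omega]^t$. The entry $W^{(t)}_{ji}$ is the response of $d_{j,t}$ to $e_{i,0}$. Consider the condition
\begin{equation}\label{eq:W}
\omega_0\ge\dots\ge\omega_T,\qquad\text{and}\qquad\sum_iW^{(t)}_{ji}\le1\ \text{ whenever }F_{j,t}>0.\tag{W}
\end{equation}
Its second part says that a uniform rise in firms' spending at impact is not amplified in any market that matters for the window. With $\overline F_{i,t}:=\sum_ja_{ji}F_{i,t+k_{ji}}$, set
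\[
\nu_i^+:=m_i(1-\beta_i)\overline F_{i,0},\qquad
\nu_i^-:=\sum_{j,t}m_j\bigl(F_{j,t}-\overline F_{j,t+1}\bigr)W^{(t)}_{ji}.
\]

\begin{proposition}[Impact envelope]\label{prop:impact}
Under \eqref{eq:W}, the weights $g_i:=\nu_i^+-\nu_i^-$ and $g_h:=-\sum_ig_i$, with the exposures $u_{l,0}$, form an envelope. The first reporting interval satisfies \eqref{eq:W} if no retailer sells more than the share $(1-\overline\beta)^{\kl}$ of its output to firms. On that interval $\nu_i^+=\gamma_i(1-\beta_i)s_i^{(\kl)}/(\kl+1)$. If moreover all retailers are pure, then
\[
\nu_l^-=\frac1{\kl+1}\sum_{(j,i):\,k_{ji}=\kl}\gamma_i(1-\beta_i)a_{ji}\,\Omega_{jl}.
\]
\end{proposition}
\proofin{app:impact}

In the last case the two sets of weights have a direct meaning. Pick at random a dollar that retailers spend on inputs with the shortest lead time, and then a second dollar spent in the same market. Up to a common factor, $\nu^+$ is the distribution of the firm that spends the first dollar, and $\nu^-$ that of the firm that spends the second.

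\section{Monetary Non-neutrality}\label{sec:asym}

We call the response \emph{asymmetric at $\pi$} if
\[
f_\omega(-\pi)<0\qquad\text{and}\qquad|f_\omega(-\pi)|>f_\omega(\pi).
\]
The contraction then lowers GDP by more than any gain from the expansion. This is \eqref{eq:V1} whenever the expansion raises GDP, which it does for small $\pi$ if $\dot f_\omega>0$. We return to the sign of $f_\omega(\pi)$ in Section~\ref{sec:full}.

\subsection{The optimal margin}

Fix a range of exposures $[\ul,\uh]$ with $|\ul|<\uh$, and a size $0<\pi<\min\{1,1/\uh\}$. Define
\begin{equation}\label{eq:tau}
\tau_\pi:=\max_{0\le p\le1}\bigl\{\mu_\pi(p)-(1-p)\ul-p\uh\bigr\},\qquad
\mu_\pi(p):=\frac1\pi\sqrt{1-(1-\pi^2\ul^2)^{1-p}(1-\pi^2\uh^2)^{p}}.
\end{equation}

\begin{theorem}[Optimal margin for asymmetric non-neutrality]\label{thm:margin}
\leavevmode
\begin{enumerate}
\item[(a)] Take any economy and any window for which $\pi$ is feasible. If some envelope has $U,V\in[\ul,\uh]$ and margin $\xi>\tau_\pi$, the response is asymmetric at $\pi$. If this is the dated envelope, then
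\[
|f_\omega(-\pi)|-f_\omega(\pi)>\mathcal L_\omega(\pi)+\mathcal L_\omega(-\pi).
\]
\item[(b)] The threshold cannot be lowered. Let $0<\xi_0<\tau_\pi$, and take any window with $T\ge1$, any curvatures and any $\theta\in(0,1)$. There is an economy with the power rule in which $\pi$ is feasible, the dated envelope has $U,V\in[\ul,\uh]$ and $\xi>\xi_0$, and yet $f_\omega(\pi)>\max\{0,-f_\omega(-\pi)\}$.
\item[(c)] The threshold satisfies
\[
\tau_\pi\le\frac{(\uh-\ul)^2}{4(\uh+\ul)}\cdot\frac{1+\pi^2\uh^2}{(1-\pi^2\uh^2)^2},
\]
and if $\uh\ge-3\ul$ it tends to the first factor as $\pi\to0$.
\end{enumerate}
\end{theorem}
\proofin{app:margin}

The condition can be checked from stationary shares, lead times and the incidence, without solving the nonlinear model. For exposures in $[1-\Delta,1+\Delta]$ with $\Delta\le2$, the small-shock threshold is $\Delta^2/2$. Near proportional incidence $\Delta$ is of order $1-\theta$, so a margin of that order suffices, as in the local theorem. But the theorem also applies far from proportional incidence. If exposures range from $0$ to $2$ and the shock is five percent, any margin above $0.52$ suffices, however complementary the inputs are. Applied to the date at which the expansion peaks, it shows that the deepest fall exceeds the highest rise whenever the margin at that date is met.

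\begin{corollary}[The slack condition cannot be deleted]\label{cor:false}
For every $\theta\in[\frac12,1)$, every common labor share, every pair of curvatures and every $\kl\ge1$, there is an economy that satisfies the standing hypotheses and in which
\[
f_+(\pi)>-f_+(-\pi)>0\qquad\text{for all sufficiently small }\pi>0.
\]
All its retailers are pure and smaller than the average firm.
\end{corollary}
\proofin{app:false}

In this economy retailers are more exposed than their rivals on average, but in one market the rivals are far more exposed than the retailers. A contraction weakens those rivals so much that the fall in GDP is cushioned.

\subsection{Sorting}

The counterexample disappears if exposures are ranked at every quantile. Call an envelope \emph{sorted} if $\sum_{\alpha:\,u_\alpha>x}g_\alpha\ge0$ for every real $x$, that is, if $U$ dominates $V$ in the first-order stochastic sense.

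\begin{theorem}[Asymmetry under sorting]\label{thm:sorting}
Suppose that $\dot f_\omega\ne0$ and that $f_\omega$ has a sorted envelope. Let
\[
\chi:=\tfrac12\bigl(\min V+\max\{\min U,\ \min V+\xi\}\bigr).
\]
Then $\dot f_\omega>0$, and $f_\omega(-\pi)<0$ for every feasible $\pi$. If $\chi\ge0$, then for every feasible $\pi$
\begin{equation}\label{eq:ratio}
|f_\omega(-\pi)|\ \ge\ \frac{1+\chi\pi}{1-\chi\pi}\,f_\omega(\pi).
\end{equation}
No larger continuous function of $(\chi,\pi)$ can replace this factor.
\end{theorem}
\proofin{app:sorting}

If no rival has a negative exposure, then $\chi>0$, and sorting alone gives asymmetry at every feasible shock. When all exposures are near one, so is $\chi$. The leading-order ratio $(1+\pi)/(1-\pi)$ of \citet{veetil} is thus the limit of an exact bound.

We now state sorting in terms of firm sizes, so that it does not refer to the incidence exponent. Let $m_{[r]}$ be the power mean of order $r$ of the sizes $m_i$ under the weights $m_i/\M$. Then $m_{[-1]}=\M/n$ is the size of the average firm, and $m_{[0]}$ is the sales-weighted geometric mean.

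\begin{assumption}[Size sorting]\label{as:size}
\textup{(i)} Every firm with $\nu_i^+>\nu_i^-$ has $m_i\le\M/n$. \textup{(ii)} For every $z\le m_{[0]}$,
\[
\sum_{i:\,m_i\le z}\nu_i^+\ \ge\sum_{i:\,m_i\le z}\nu_i^-.
\]
\end{assumption}

On the first reporting interval, (i) holds if no retailer is larger than the average firm. With pure retailers, (ii) holds if the firm that spends the first dollar in Section~\ref{sec:impact} is stochastically smaller than the firm that spends the second. \citet{veetil} motivates his model by stochastic dominance of firm sizes, although his formal hypothesis compares only averages.

\begin{theorem}[Asymmetry for every incidence exponent and every shock]\label{thm:size}
Suppose that \eqref{eq:W} and Assumption~\ref{as:size} hold, and that firms have a common labor share $\beta\le\frac12$. Take the power rule with any $\theta\in(0,1)$ for which $\dot f_\omega\ne0$. Then $\dot f_\omega>0$, and for every feasible $\pi$
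\[
f_\omega(-\pi)<0,\qquad|f_\omega(-\pi)|>\frac{1+\chi_\beta\pi}{1-\chi_\beta\pi}\,f_\omega(\pi),\qquad\chi_\beta:=\frac{1-2\beta}{2(1-\beta)}\ge0.
\]
In particular, the response is asymmetric at every feasible $\pi$.

Conversely, for every $\beta>\frac12$ and every $\theta\in(0,1)$ there is an economy that satisfies the other hypotheses on the first reporting interval, and in which $f_+(\pi)>-f_+(-\pi)>0$ for all sufficiently small $\pi>0$.
\end{theorem}
\proofin{app:size}

The value one half comes from the wage bill. A very large firm receives almost none of the new money relative to its balance, yet it must pay the higher wage. Its exposure is close to $-\beta/(1-\beta)$. A retailer of at most average size has an exposure of at least one. So the retailer's exposure is sure to be the larger in absolute value exactly when $\beta\le\frac12$. Veetil's calibration has $\beta=0.4$. Corollary~\ref{cor:false} shows that part (ii) of the assumption cannot be replaced by his comparison of averages.

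\subsection{The gain from an expansion and the deadweight loss}\label{sec:full}

The results so far need only upper bounds on GDP, and complementarity can only lower GDP. To show that an expansion raises GDP, or that the gap exceeds the losses $\Lambda_\omega$, we must limit how much is lost. Here the curvature enters.

\begin{theorem}[All conclusions, for every window]\label{thm:full}
Let $\Delta>0$ satisfy $|\sigma_{i,t}|\le\Delta$ for all $i$ and all $t\le T$. If
\begin{equation}\label{eq:explicit}
\dot f_\omega\ \ge\ 16\,(1+|\rho_c|)\,\Delta^2/\bl^3,
\end{equation}
then every $\pi\in(0,\frac12]$ is feasible and satisfies \eqref{eq:V1} and \eqref{eq:V2}.
\end{theorem}
\proofin{app:full}

Under the standing hypotheses, $\Delta=C_\lambda C_\zeta(1-\theta)/(1-\overline\beta)$ serves for all $T$. For any window with $\dot f_\omega\ge c(1-\theta)$, an explicit upper bound on $1-\theta$ therefore gives \eqref{eq:explicit}. This bound does not depend on the horizon or on the number of firms. It need not be implied by Veetil's slack conditions, whose Hessian bounds are specific to the economy. The next result covers every economy to which his theorem applies.

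\begin{proposition}[A uniform radius]\label{prop:radius}
Under the hypotheses of Theorem~3 of \citet{veetil}, each of its two parts holds with $\pi_*=\min\{\frac12,\,c_0/(1-\theta)\}$. Here $c_0>0$ depends only on $c_Y$, $C_\lambda$, $C_\zeta$ and the bounds on the labor shares and curvatures.
\end{proposition}
\proofin{app:radius}

\section{Conclusion}\label{sec:conclusion}

A monetary expansion raises GDP at first order when the buyers who deliver to the household in time are more exposed to it than their rivals. Asymmetry asks for more than this. Either the advantage must be large relative to the range of exposures, or it must hold across their distribution without being undone by negative exposures. We have found the exact margin for the first route, and the critical labor share for the second.

Two limits should be stated. The constant in \eqref{eq:explicit} is not optimized, and we do not know the optimal condition for \eqref{eq:V2}. Also, Theorem~\ref{thm:size} needs \eqref{eq:W}, which can fail over long windows as money piles up at upstream firms. Theorems~\ref{thm:margin}, \ref{thm:sorting} and~\ref{thm:full} still apply there, but their hypotheses must be checked on the dated exposures.

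\appendix
\section{Mathematical Appendix}\label{app}

Sums over dates run from $0$ to $T$.

\subsection{Proofs of Section \ref{sec:envelope}: A Logarithmic Envelope for GDP}

\subsubsection{Proof of the exact decomposition}\label{app:identity}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
We compute $S:=\sum_{j,l,t}m_j\Omega_{jl}F_{jl,t}\log x_{jl,t}$ in two ways. First group the terms by buyer. The household contributes $f_\omega$. For a firm $i$, use $m_j\Omega_{ji}=m_i(1-\beta_i)a_{ji}$ and index each order by its arrival date. Orders placed before date $0$ have logarithm zero, and orders arriving after $T$ have weight zero. Hence
\[
S=f_\omega+\sum_{i,t}m_iF_{i,t}(1-\beta_i)\sum_ja_{ji}\log x_{ji,t-k_{ji}}
=f_\omega+\sum_{i,t}m_iF_{i,t}\bigl(\log q_{i,t}+J^{\mathrm b}_{i,t}\bigr).
\]
Next group the terms by seller. By \eqref{eq:dyn} and \eqref{eq:F},
\[
S=\sum_{j,t}m_j\Bigl[F_{j,t}\log q_{j,t}+\sum_l\Omega_{jl}F_{jl,t}\log e_{l,t}-F_{j,t}\log d_{j,t}\Bigr].
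\]
The outputs cancel when the two expressions are equated:
\begin{equation}\label{eq:raw}
f_\omega=\sum_{j,l,t}m_j\Omega_{jl}F_{jl,t}\log e_{l,t}-\sum_{j,t}m_jF_{j,t}\bigl(\log d_{j,t}+J^{\mathrm b}_{j,t}\bigr).
\end{equation}
Substituting the definition of $J^{\mathrm m}$ gives $f_\omega=\sum_{l,t}g_{l,t}\log e_{l,t}-\mathcal L_\omega$. The weights sum to zero, so the factor $1+\pi$ in $e_{l,t}$ drops out. This is \eqref{eq:identity}.

Jensen's inequality gives $J^{\mathrm m}\ge0$. A power mean of negative order is at most the geometric mean. Applied to both nests of \eqref{eq:tech}, this gives $J^{\mathrm b}\ge0$. Finally, by \eqref{eq:F}, the tail sum $\sum_{s\ge t}F_{j,s}$ is an average of $\sum_{s\ge t}\omega_s$ and of tail sums that start at later dates. By backward induction it is at most one. Discarding the negative terms in \eqref{eq:g}, we obtain $\sum_{l,t}\max\{g_{l,t},0\}\le\sum_{j,t}m_jF_{j,t}\le\M\le1/\bl$.
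\end{proof}

\subsubsection{Proof of the impact envelope}\label{app:impact}

\begin{proof}[Proof of Proposition~\ref{prop:impact}]
The definitions give
\begin{equation}\label{eq:rec}
\sum_i\Omega_{ji}\sigma_{i,t}=(\mathbf A^{t+1}\boldsymbol\eta)_j/m_j=(1-\beta_j)\sigma_{j,t+1}.
\end{equation}
Therefore
\[
d_{j,t}=\beta_j+(1-\beta_j)e_{j,t+1}=\Bigl(1-\sum_iW^{(t)}_{ji}\Bigr)+\sum_iW^{(t)}_{ji}e_{i,0}.
\]
By concavity, the first expression gives $(1-\beta_j)\log e_{j,t+1}\le\log d_{j,t}$ for $t<T$. Under \eqref{eq:W}, the second gives $\log d_{j,t}\ge\sum_iW^{(t)}_{ji}\log e_{i,0}$ whenever $F_{j,t}>0$. Since $\omega$ is nonincreasing, backward induction in \eqref{eq:F} shows that $F_{j,t}$ is nonincreasing in $t$. Hence $0\le F_{j,t}-\overline F_{j,t+1}\le F_{j,t}$. Now \eqref{eq:raw}, with $e_{h,t}=1$ and $J^{\mathrm b}\ge0$, yields
\begin{align*}
f_\omega&\le\sum_{i,t}m_i(1-\beta_i)\overline F_{i,t}\log e_{i,t}-\sum_{j,t}m_jF_{j,t}\log d_{j,t}\\
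&\le\sum_i\nu_i^+\log e_{i,0}-\sum_{j,t}m_j(F_{j,t}-\overline F_{j,t+1})\log d_{j,t}
\ \le\ \sum_i(\nu_i^+-\nu_i^-)\log e_{i,0}.
\end{align*}
The last sum equals $\sum_lg_l\log(1+\pi u_{l,0})$, because $u_{h,0}=1$.

On the first reporting interval, $F_{j,t}=\Omega_{jh}\omega_t$ and $\overline F_{j,t}=0$ for $t\ge1$. For $1\le t\le\kl$, condition \eqref{eq:W} therefore concerns only retailers, whose row sums in $\mathbf W^{(t)}$ are at most $(1-\Omega_{jh})(1-\overline\beta)^{-t}\le1$. For $t=0$ it always holds. The formulas for $\nu^\pm$ follow from
\[
(\kl+1)\overline F_{i,0}=s_i^{(\kl)}\Omega_{ih},\qquad
(\kl+1)m_jF_{j,0}=\gamma_j+\sum_{i:\,k_{ji}=\kl}\gamma_i(1-\beta_i)a_{ji},
\]
and from the fact that the row of a pure retailer in $\mathbf W^{(t)}$ is zero.
\end{proof}

\subsection{Proofs of Section \ref{sec:asym}: Monetary Non-neutrality}

\subsubsection{A family of extremal economies}

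All claims of sharpness use one construction.

\begin{lemma}[Extremal economies]\label{lem:test}
Fix $\theta,\beta,\beta_S\in(0,1)$, the curvatures, and a window with $T\ge1$. Fix $p_0,p_1>0$ with $p_0+p_1=1$, and numbers $\mu,v_0,v_1>-\beta/(1-\beta)$. There is a sequence of economies with the power rule, pure retailers, all lead times equal to $T$ and labor shares in $\{\beta,\beta_S\}$, with the following properties.
\begin{enumerate}
\item[(i)] In the dated envelope, all values of $U$ tend to $\mu$. The values of $V$ tend to $v_0$ and $v_1$, with probabilities tending to $p_0$ and $p_1$.
\item[(ii)] A size $\pi$ is eventually feasible if $\pi\max\{1,|\mu|,|v_\iota|,|1+(v_\iota-1)/(1-\beta_S)|\}<1$ for $\iota=0,1$. For such $\pi$, $f_\omega(\pm\pi)/\Gamma\to\Phi(\pm\pi)$, where
\[
\Phi(\pi):=\log(1+\pi\mu)-p_0\log(1+\pi v_0)-p_1\log(1+\pi v_1).
\]
The first two derivatives at zero converge as well.
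\item[(iii)] If $\mu>1$, every retailer is eventually smaller than the average firm.
\item[(iv)] Each economy satisfies the second standing hypothesis with $\lambda_2=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The network.} Let $\epsilon>0$ be small. There are nine types of firms: $R$, $D$, $Z$, and $R_\iota,B_\iota,S_\iota$ for $\iota=0,1$. The types $S_\iota$ have labor share $\beta_S$, and the others have $\beta$. The household spends $\epsilon^2p_\iota$ on $R_\iota$ and $1-\epsilon^2$ on $R$. Input spending is divided as follows:
\begin{center}
\begin{tabular}{l|ccccc}
buyer & $R$ & $D$ & $R_\iota$ and $B_\iota$ & $S_\iota$ & $Z$\\ \hline
suppliers & $D$ & $B_0,B_1,Z$ in shares $\epsilon,\epsilon,1-2\epsilon$ & $S_\iota$ & $Z$ & $Z$
\end{tabular}
\end{center}
Spending on a type is spread equally over its firms. The one exception is that a firm of type $Z$ spends one half on its own good and spreads the other half equally over type $Z$. These shares arise from Veetil's primitives if the CES weights of firm $i$ are proportional to $a_{ji}^{1-\rho}$ and are scaled so that its unit cost is one at unit prices.

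The total sales $M_y$ of a type $y$ do not depend on the numbers of firms. They are of exact order $1$ for $R,D,Z$, of order $\epsilon$ for $B_\iota,S_\iota$, and of order $\epsilon^2$ for $R_\iota$. So the retailers $R_\iota$ have a share $\delta_\iota=O(\epsilon)$ of the markets $S_\iota$. The matrix $\mathbf A$ is block triangular. Its block outside $Z$ is nilpotent. If $Z$ has at least two firms, its block on $Z$ is diagonalizable, with a simple eigenvalue $1$ and all other eigenvalues equal to $\frac12$. Thus the eigenvalue $\frac12$ of $\mathbf A$ is semisimple, which proves (iv).

\emph{The sizes.} Choose the target exposures
\[
u_{R_\iota}=\mu,\qquad u_{B_\iota}=v_\iota,\qquad u_R=1+\sqrt\epsilon,\qquad u_D=u_{S_\iota}=1.
\]
Put $\varrho_y:=\beta_y+(1-\beta_y)u_y$, and determine $u_Z=1+O(\sqrt\epsilon)$ by $\sum_yM_y\varrho_y=\M$. All $\varrho_y$ are positive. Let type $y$ have $\lceil n_0M_y\varrho_y^{1/(1-\theta)}\rceil$ firms. As $n_0\to\infty$, a firm of type $y$ has size asymptotic to $\varrho_y^{-1/(1-\theta)}/n_0$. The ratio $\M\zeta_i/m_i=\beta_i+(1-\beta_i)u_{i,0}$ is proportional to $m_i^{\theta-1}$ and has sales-weighted mean one. It therefore tends to $\varrho_y$, and the impact exposures tend to their targets. We let $\epsilon\to0$, taking $n_0$ large enough for each $\epsilon$.

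The reciprocal of the average size is asymptotic to $n_0\sum_y(M_y/\M)\varrho_y^{1/(1-\theta)}$. This sum is $1+O(\epsilon)$, because $\sum_yM_y(\varrho_y-1)=0$ and $\sum_yM_y(\varrho_y-1)^2=O(\epsilon)$. If $\mu>1$ and $\epsilon$ is small, every retail type has $\varrho_y\ge1+(1-\beta)\sqrt\epsilon$. This proves (iii).

\emph{The response.} From now on $u_y$ denotes the actual impact exposure of type $y$. Put $\overline v_\iota:=\delta_\iota u_{R_\iota}+(1-\delta_\iota)u_{B_\iota}$, which tends to $v_\iota$. Apply \eqref{eq:rec}, noting that the types $S_\iota$ have a share $O(\epsilon)$ of the markets $Z$. Every $\sigma_{i,t}$ with $1\le t\le T$ tends to zero, except that $\sigma_{i,1}=(\overline v_\iota-1)/(1-\beta_S)$ on type $S_\iota$. This gives the claim on feasibility.

No output moves before date $T$, and the household buys all retail output. Each retailer's inputs all move in the same proportion, so the curvatures play no role. The firms $R$ are the only buyers of $D$, so their impact orders do not move. Hence
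\[
f_\omega(\pi)=\omega_T(1-\beta)\epsilon^2\sum_\iota p_\iota\log\frac{1+\pi u_{R_\iota}}{1+\pi\overline v_\iota}.
\]
The weights $F_{jl,t}$ differ across the buyers of a good only in the markets $S_\iota$ at date $0$, where they are $\omega_T$ for $R_\iota$ and zero for $B_\iota$. By \eqref{eq:g}, the dated envelope gives type $R_\iota$ the total weight $\omega_T(1-\beta)\epsilon^2p_\iota(1-\delta_\iota)$ at date $0$. It gives type $B_\iota$ the opposite weight, and it has no other nonzero weights. Claims (i) and (ii) follow.
\end{proof}

\subsubsection{Proof of the optimal margin}\label{app:margin}

\begin{proof}[Proof of Theorem~\ref{thm:margin}]
(a) Write $\E V=(1-p)\ul+p\uh$ with $p\in[0,1]$, and put $\mu:=\E U$. Since $\xi>\tau_\pi$, we have $\mu>\mu_\pi(p)\ge0$. The functions $x\mapsto\log(1\pm\pi x)$ are concave on $[\ul,\uh]$. In \eqref{eq:UV}, apply Jensen's inequality to $U$, and bound the function below by its chord at $V$. The envelope at $\pm\pi$ is then at most
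\[
\Gamma\log\frac{1\pm\pi\mu}{P_\pm},\qquad P_\pm:=(1\pm\pi\ul)^{1-p}(1\pm\pi\uh)^p.
\]
We have $P_+P_-=1-\pi^2\mu_\pi(p)^2>1-\pi^2\mu^2$. So the values of the envelope at $\pi$ and $-\pi$ have a negative sum, and $f_\omega(\pi)+f_\omega(-\pi)<0$. For the dated envelope, \eqref{eq:identity} strengthens this to $f_\omega(\pi)+f_\omega(-\pi)<-\mathcal L_\omega(\pi)-\mathcal L_\omega(-\pi)$.

The arithmetic--geometric mean inequality gives $P_++P_-\le2$. Therefore
\[
1-\pi^2\mu_\pi(p)^2=P_+P_-\le(2-P_-)P_-=1-(1-P_-)^2.
\]
It follows that $P_-\ge1-\pi\mu_\pi(p)>1-\pi\mu$, and so $f_\omega(-\pi)<0$.

(b) By continuity there is $p\in(0,1)$ with $\mu_\pi(p)-(1-p)\ul-p\uh>\xi_0$. For such $p$ we have $|\ul|<\mu_\pi(p)<\uh$. Take $p_1=p$, $v_0=\ul$, $v_1=\uh$, and $\mu$ slightly below $\mu_\pi(p)$. Then
\[
\mu-p_0v_0-p_1v_1>\xi_0,\qquad\Phi(\pi)>0,\qquad
\Phi(\pi)+\Phi(-\pi)=\log\frac{1-\pi^2\mu^2}{1-\pi^2\mu_\pi(p)^2}>0.
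\]
The second inequality follows from the first by Jensen's inequality. All three persist when $v_0$ and $v_1$ are moved slightly into $(\ul,\uh)$. Choose $\beta$ with $v_0>-\beta/(1-\beta)$, and choose $\beta_S$ so small that the condition of Lemma~\ref{lem:test}(ii) holds. An economy far enough along the sequence of the lemma has the required properties.

(c) Let $\phi(x):=-\log(1-\pi^2x^2)$, and let $\ell$ be its chord over $[\ul,\uh]$. Since $\phi(\uh)-\phi(\ul)\ge\pi^2(\uh^2-\ul^2)$, the slope $\ell'$ is at least $\pi^2(\uh+\ul)$. Put $v:=(1-p)\ul+p\uh$ and $\mu:=\mu_\pi(p)\in[|\ul|,\uh]$, so that $\phi(\mu)=\ell(v)$. The error bound for linear interpolation gives
\[
\ell'\cdot(\mu-v)=\ell(\mu)-\phi(\mu)\le\frac{(\uh-\ul)^2}8\,\phi''(\uh),\qquad\phi''(x)=\frac{2\pi^2(1+\pi^2x^2)}{(1-\pi^2x^2)^2}.
\]
This proves the bound. As $\pi\to0$, the ratio $(\ell(\mu)-\phi(\mu))/\ell'$ tends uniformly to $(\mu-\ul)(\uh-\mu)/(\uh+\ul)$. This limit is largest at $\mu=(\ul+\uh)/2$, which lies in the range $[|\ul|,\uh]$ of $\mu_\pi$ when $\uh\ge-3\ul$.
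\end{proof}

\subsubsection{Proof that the slack condition cannot be deleted}\label{app:false}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
Apply Lemma~\ref{lem:test} to the uniform window with $T=\kl$, and with
\[
\beta_S=\beta,\qquad\mu=\tfrac32,\qquad v_0=0,\qquad v_1=3,\qquad p_1=\tfrac13.
\]
Then $\Phi'(0)=\frac12$ and $\Phi''(0)=3-\frac94>0$. Fix an economy of the sequence in which $f_+'(0)>0$, $f_+''(0)>0$ and all retailers are smaller than the average firm. Taylor's theorem gives the stated inequalities.

The first standing hypothesis holds by construction, and the second by part (iv) of the lemma. Retailers are pure, so the third holds for every $\epsilon_h<1$. All spending has lead time $\kl$, and the average excess exposure of retailers over their input markets is $(\kl+1)\dot f_+/(1-\beta)>0$. So the fourth holds for some $c_\xi>0$. Taking $\epsilon_h$ close to one makes $c_Y$ positive.
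\end{proof}

\subsubsection{Proof of asymmetry under sorting}\label{app:sorting}

\begin{proof}[Proof of Theorem~\ref{thm:sorting}]
Realize $U$ and $V$ as quantile functions of one uniform variable, so that $U\ge V$. Since $\xi\ne0$, we have $\xi>0$, and $U>V$ with positive probability. For $\delta\ge0$ define
\[
\psi_\pm(v,\delta):=\log\frac{1\pm\pi(v+\delta)}{1\pm\pi v}=\pm2\operatorname{artanh}\frac{\pi\delta/2}{1\pm\pi c},\qquad c:=v+\frac\delta2.
\]
By \eqref{eq:UV}, $f_\omega(\pm\pi)\le\Gamma\,\E\psi_\pm(V,U-V)$. As $\psi_-<0$ for $\delta>0$, this gives $f_\omega(-\pi)<0$.

Let $\chi\ge0$ and $Q:=(1+\chi\pi)/(1-\chi\pi)$. The function $\operatorname{artanh}$ is convex on $[0,1)$ and vanishes at zero. Hence
\begin{equation}\label{eq:psi}
-\psi_-(v,\delta)\ge\frac{1+\pi c}{1-\pi c}\,\psi_+(v,\delta)\ge Q\,\psi_+(v,\delta)\qquad\text{whenever }c\ge\chi.
\end{equation}
If $\chi=(\min V+\min U)/2$, then always $(U+V)/2\ge\chi$, and \eqref{eq:ratio} follows by taking expectations in \eqref{eq:psi}. Otherwise $\chi=\min V+\xi/2$. Both functions $\psi_\pm$ are nonincreasing in $v$ and concave in $\delta$, because $\log(1\pm\pi x)$ is concave. Therefore
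\[
f_\omega(\pm\pi)\le\Gamma\,\E\psi_\pm(\min V,U-V)\le\Gamma\,\psi_\pm(\min V,\xi).
\]
All points at which the logarithms are evaluated lie between $\min V$ and $\max U$. Now \eqref{eq:ratio} follows from \eqref{eq:psi} at $(\min V,\xi)$, where $c=\chi$.

For the last claim, take any $c\ge0$ and $\pi\in(0,1)$ with $\pi c<1$. Apply Lemma~\ref{lem:test} with $\mu=c+\delta/2$ and $v_0=v_1=c-\delta/2$, for small $\delta$ and $\beta_S$. Along the sequence the envelope is eventually sorted, $\chi\to c$, and $|f_\omega(-\pi)|/f_\omega(\pi)\to-\psi_-(v_0,\delta)/\psi_+(v_0,\delta)$. This tends to $(1+\pi c)/(1-\pi c)$ as $\delta\to0$.
\end{proof}

\subsubsection{Proof of asymmetry for every incidence exponent}\label{app:size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Under the power rule $\M\zeta_i/m_i=(m_{[\theta-1]}/m_i)^{1-\theta}$, so
\[
u_{i,0}=\frac{(m_{[\theta-1]}/m_i)^{1-\theta}-\beta}{1-\beta}.
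\]
This is strictly decreasing in $m_i$ and exceeds $-\beta/(1-\beta)$. It is at least one exactly when $m_i\le m_{[\theta-1]}$. Power means increase with their order, so $\M/n\le m_{[\theta-1]}\le m_{[0]}$.

Consider the impact envelope. By Assumption~\ref{as:size}(i) and $u_{h,0}=1$, every buyer with a positive weight has exposure at least one. For $x<1$ this gives $\sum_{u_{l,0}>x}g_l=-\sum_{u_{l,0}\le x}g_l\ge0$. For $x\ge1$, the buyers with exposure above $x$ are the firms with $m_i\le z$, for some $z<m_{[\theta-1]}$. Their total weight is nonnegative by Assumption~\ref{as:size}(ii). So the envelope is sorted, and
\[
\chi\ge\frac{\min U+\min V}2>\frac12\Bigl(1-\frac\beta{1-\beta}\Bigr)=\chi_\beta\ge0.
\]
Theorem~\ref{thm:sorting} gives the result. The inequality is strict because $\chi>\chi_\beta$ if $f_\omega(\pi)>0$, and because $f_\omega(-\pi)<0$ otherwise.

If $\beta>\frac12$, choose $\mu$ and $v$ with $1<\mu<-v<\beta/(1-\beta)$. Apply Lemma~\ref{lem:test} to the uniform window with $T=\kl$, $\beta_S=\beta$ and $v_0=v_1=v$. Retailers are pure, so \eqref{eq:W} holds, and the formulas of Proposition~\ref{prop:impact} give the same weights as the dated envelope. The positive weights are on the firms $R_\iota$. These are eventually smaller than the average firm, and smaller than all the firms $B_\iota$, which carry the same total weight with a negative sign. So Assumption~\ref{as:size} holds. Finally $\Phi'(0)=\mu-v>0$ and $\Phi''(0)=v^2-\mu^2>0$, and we conclude as in the proof of Corollary~\ref{cor:false}.
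\end{proof}

\subsubsection{Proof of all conclusions for every window}\label{app:full}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The dated envelope has $\Gamma\le1/\bl$ and $\xi\le2\Delta$, so $\dot f_\omega\le2\Delta/\bl$. With \eqref{eq:explicit} this gives $\Delta\le\bl/8$. Every size in $(0,\frac12]$ is therefore feasible. Let $|\pi|\le\frac12$, so that $|\tilde\pi|\le1$. Put $\varepsilon:=|\tilde\pi|\Delta\le\bl/8$ and $K:=3(1+|\rho_c|)/\bl^3$. We claim that
\begin{equation}\label{eq:two}
\tilde\pi\dot f_\omega-K\varepsilon^2\ \le\ f_\omega(\pi)\ \le\ f_\omega(\pi)+\Lambda_\omega(\pi)\ \le\ \tilde\pi\dot f_\omega+K\varepsilon^2.
\end{equation}

All $e_{l,t}$ and $d_{j,t}$ lie in $[1-\varepsilon,1+\varepsilon]$. Let $L:=\bl^{-1}\log\frac{1+\varepsilon}{1-\varepsilon}$. The logarithm is at most $2\varepsilon/(1-\varepsilon^2)$, so $L^2\le4.13\,\varepsilon^2/\bl^2$ and $L\le0.26$. If all orders before date $t$ satisfy $|\log x|\le L$, then $|\log q_{j,t}|\le(1-\bl)L$ by \eqref{eq:tech}, and $|\log x_{jl,t}|\le(1-\bl)L+\bl L=L$ by \eqref{eq:dyn}. So this bound holds up to date $T$, for consumption as well.

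The lemma of \citet{hoeffding} states that $\log\E e^Y-\E Y\le b^2/8$ if $Y$ takes values in an interval of length $b$. It gives $J^{\mathrm m}\le(\bl L)^2/8\le0.52\,\varepsilon^2$. Since $\rho\ge\rho_c$, the composite $X_{i,t}$ is at least the power mean of order $\rho_c$ of the inputs under the weights $a_{ji}$. The lemma with $Y=\rho_c\log x$ then gives
\[
J^{\mathrm b}\le|\rho_c|L^2/2\le2.07\,|\rho_c|\,\varepsilon^2/\bl^2.
\]
Also $0\le z-\log(1+z)\le\frac47z^2$ for $|z|\le\frac18$, and $\sum_{l,t}g_{l,t}\sigma_{l,t}=\dot f_\omega$. Hence
\begin{equation}\label{eq:lin}
\Bigl|\sum_{l,t}g_{l,t}\log e_{l,t}-\tilde\pi\dot f_\omega\Bigr|\le\tfrac47\Gamma\varepsilon^2\le0.58\,\varepsilon^2/\bl.
\end{equation}
By Proposition~\ref{prop:identity}, $f_\omega\ge\tilde\pi\dot f_\omega-(1.1+2.07|\rho_c|)\varepsilon^2/\bl^3$. This gives the lower bound in \eqref{eq:two}.

For the upper bound, use $q-1\ge\log q$ in \eqref{eq:dwl}. The bracket of firm $i$ is then at most $(1-\beta_i)\sum_ja_{ji}(x-1-\log x)+J^{\mathrm b}_{i,t}$, with $x=x_{ji,t-k_{ji}}$. For $|\log x|\le L\le0.26$ we have $x-1-\log x\le e^L-1-L\le0.55L^2$. Since $\sum_im_i(1-\beta_i)+1=\M$,
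\[
\Lambda_t\le\M\bigl(0.55+\tfrac12|\rho_c|\bigr)L^2\le(2.28+2.07|\rho_c|)\,\varepsilon^2/\bl^3.
\]
Together with \eqref{eq:lin} and $\mathcal L_\omega\ge0$, this completes the proof of \eqref{eq:two}.

Now let $0<\pi\le\frac12$. Condition \eqref{eq:explicit} says that $\dot f_\omega\ge\frac{16}3K\Delta^2$. The lower bound gives $f_\omega(\pi)\ge\tilde\pi(\dot f_\omega-K\Delta^2\tilde\pi)>0$. Adding the upper bounds at $\pi$ and $-\pi$,
\[
f_\omega(\pi)+f_\omega(-\pi)+\Lambda_\omega(\pi)+\Lambda_\omega(-\pi)\le-\frac{2\pi^2}{1-\pi^2}\Bigl(\dot f_\omega-\frac{1+\pi^2}{1-\pi^2}K\Delta^2\Bigr)<0,
\]
because $(1+\pi^2)/(1-\pi^2)\le\frac53$. As $\Lambda_\omega\ge0$, both \eqref{eq:V1} and \eqref{eq:V2} follow.
\end{proof}

\subsubsection{Proof of the uniform radius}\label{app:radius}

\begin{proof}[Proof of Proposition~\ref{prop:radius}]
Let $\Delta:=C_\lambda C_\zeta(1-\theta)/(1-\overline\beta)$, and give $\tilde\pi$ complex values. All $e_{l,t}$ and $d_{j,t}$ lie within $|\tilde\pi|\Delta$ of one. On the first reporting interval, every input in use equals $1$ or $e_{i,0}/d_{j,0}$, and $c_{j,t}=q_{j,t}/d_{j,t}$. So inputs, outputs and consumption are obtained from $e$ and $d$ by a bounded number of successive quotients, weighted averages and powers with bounded exponents. Near one, each of these operations is holomorphic. Each multiplies the largest distance from one by at most a constant, whatever the weights and the number of terms.

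Since $\M\le1/\bl$, there are $r,B>0$ such that $G=f_+$ and $G=f_++\Lambda_+$ are holomorphic in $\tilde\pi$ and bounded by $B$ for $|\tilde\pi|\Delta\le r$. These constants depend only on the bounds on the labor shares and curvatures. Both functions have derivative $\dot f_+$ at zero, because $\Lambda_+$ is nonnegative for real shocks and vanishes at zero. Cauchy's estimate gives, for $|\tilde\pi|\Delta\le r/2$,
\[
\bigl|G-\dot f_+\tilde\pi-\tfrac12H\tilde\pi^2\bigr|\le2B\bigl(|\tilde\pi|\Delta/r\bigr)^3,
\]
where $H$ is the second derivative of $G$ in $\tilde\pi$ at zero. The slack condition that corresponds to $G$ gives $|H|\le c_Y(1-\theta)\le\dot f_+$. Let $0<\pi\le\min\{\frac12,r/(4\Delta)\}$ and $C:=18B/r^3$. Then
\begin{align*}
G(\pi)+G(-\pi)&\le-\frac{\pi^2}{1-\pi^2}\Bigl(2-\frac{1+\pi^2}{1-\pi^2}\Bigr)\dot f_++C\pi^3\Delta^3\le-\tfrac13\pi^2\dot f_++C\pi^3\Delta^3,\\
f_+(\pi)&\ge\tfrac12\pi\dot f_+-C\pi^3\Delta^3.
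\end{align*}
The first bound is negative and the second is positive once $3C\pi\Delta^3<c_Y(1-\theta)$. This requirement and $\pi\le r/(4\Delta)$ both hold when $\pi(1-\theta)\le c_0$, for a constant $c_0$ as in the statement. The choice $G=f_+$ gives \eqref{eq:V1}, and the choice $G=f_++\Lambda_+$ gives \eqref{eq:V2}.
\end{proof}

\end{document}
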